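\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CMI}{\mathrm{CMI}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal information complexity for classification under low noise conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Steinke and Zakynthinou asked whether a class of VC dimension $d$ can be learned at the optimal rate by a classifier whose conditional mutual information (CMI) is $O(d)$ rather than $O(d\log n)$. We answer this question for fast rates, for every margin parameter $\kappa>1$. The answer depends on the low noise condition. Under the margin assumption it is positive: a proper classifier built from a cascade of exponential weights has CMI $O(d)$ and attains the minimax rate $(d/n)^{\kappa/(2\kappa-1)}$. Under the Bernstein condition it is negative, even for improper classifiers: minimax optimality requires CMI of order $d\log(n/d)$. In this second model we find the exact order of the price of information. A budget $K$ between $d$ and $d\log(n/d)$ multiplies the minimax rate by $\sqrt{d\log(n/d)/K}$.
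\end{abstract}

\section{Introduction}

The data are $n$ independent copies $D_n=(X_i,Y_i)_{i\le n}$ of a pair $(X,Y)$ whose law $\pi$ on $\cX\times\{-1,1\}$ is unknown. For measurable maps $f,g:\cX\to\{-1,1\}$, called {\it prediction rules}, we write
$$R(f)=\mathbb{P}(f(X)\neq Y),\qquad \rho(f,g)=\mathbb{P}(f(X)\neq g(X)).$$
Their empirical versions on a set $T$ of indices are $R_T$ and $\rho_T$. With $\eta(x)=\mathbb{P}(Y=1|X=x)$, the {\it Bayes rule} is $f^*=\mathrm{sign}(2\eta-1)$.

We fix a class $\cF$ of prediction rules of VC dimension $d\ge1$. To avoid questions of measurability we take it countable, and we fix an enumeration. We put
$$\nu=n/d,\qquad \cE(f)=R(f)-\inf_{g\in\cF}R(g).$$
A {\it classifier} $\hat f_n$ is a prediction rule computed from $D_n$ and from internal randomness. It is {\it proper} if it belongs to $\cF$.

The information that a classifier keeps about its sample is measured as in \cite{sz}. Let $Z=(Z_{i,0},Z_{i,1})_{i\le n}$ consist of $2n$ independent observations from $\pi$. Let $U$ be uniform on $\{0,1\}^n$ and independent of $Z$, and take $D_n=(Z_{i,U_i})_{i\le n}$. The {\it conditional mutual information} of $\hat f_n$, in nats, is
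$$\CMI_\pi(\hat f_n)=I(U;\hat f_n\,|\,Z).$$

Steinke and Zakynthinou \cite{sz} showed that this quantity controls generalization, and that a suitable empirical risk minimizer (ERM) has CMI $O(d\log n)$. The logarithm passes into the resulting risk bounds. They conjectured \cite{sz,szopen} that optimal accuracy is compatible with CMI $O(d)$, both in the agnostic case and in the realizable case. In the realizable case this fails for proper classifiers \cite{hdmr}. Hanneke and Wang \cite{hw} recently obtained the bound $O(d)$ in that case for a weaker quantity, the {\it evaluated} CMI, in which $\hat f_n$ is replaced by its values on $Z$.

Between these two cases lie the {\it fast rates}. They are usually obtained under one of the following conditions, where $\kappa\ge1$ and $c_0>0$ (cf. \cite{tsy,bm}).

\smallskip\noindent{\bf (MA) Margin assumption.} {\it Every prediction rule $f$ satisfies}
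$$\rho(f,f^*)\le c_0\,(R(f)-R(f^*))^{1/\kappa}.$$

\noindent{\bf (BC) Bernstein condition.} {\it Some $f_\cF\in\cF$ minimizes $R$ over $\cF$, and every $f\in\cF$ satisfies}
$$\rho(f,f_\cF)\le c_0\,\cE(f)^{1/\kappa}.$$

\noindent We denote by $\cP_\kappa(\cF)$ the set of laws that satisfy (MA) with $f^*\in\cF$. It is contained in the set $\cB_\kappa(\cF)$ of laws that satisfy (BC).

ERM converges at the rate $(\log\nu/\nu)^{\kappa/(2\kappa-1)}$ on these models \cite{mn,bm}. Hanneke, Wang and Xu \cite{hwx} proved that for $\kappa>1$ the logarithm can be removed on $\cP_\kappa(\cF)$, which gives the minimax rate. Gr\"unwald, Steinke and Zakynthinou \cite{gsz} extended the CMI theory to this setting. Under (BC), they bound the generalization gap by the empirical excess risk plus a term of order $(\CMI_\pi/n)^{\kappa/(2\kappa-1)}$. For VC classes they use the information bound $O(d\log n)$. To our knowledge, neither a better bound for a rate-optimal classifier nor an obstruction to one was known.

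For every $\kappa>1$ we prove the following.
\begin{enumerate}
\item On $\cP_\kappa(\cF)$, a proper classifier attains the minimax rate with CMI $O(d)$.
\item On $\cB_\kappa(\cF)$, for a suitable class of each dimension $d$, every minimax optimal classifier, proper or not, has CMI $\Omega(d\log\nu)$.
\item On $\cB_\kappa(\cF)$, we obtain matching upper and lower bounds on the excess risk for every information budget above a constant times $d$.
\end{enumerate}
Our classifiers know $\kappa$, and their information bounds hold for the laws of the model considered. We do not settle the endpoint $\kappa=1$, which contains the realizable case of the conjecture.

Section \ref{secMA} treats the margin assumption and Section \ref{secBC} the Bernstein condition. All proofs are collected in Section \ref{proofs}. From now on $\kappa>1$. The constants $c,C,\nu_0$, and those hidden in $\lesssim$ and $\asymp$, depend only on $\kappa$ and $c_0$.

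\section{Optimal Rate with Information of Order $d$}\label{secMA}

Both of our procedures begin by building a finite {\it sieve} from a small random part of the sample. Set
$$\alpha=\frac{\kappa-1}{2\kappa-1},\qquad q=\nu^{-\alpha/2}.$$
Put each index in a set $A$ independently with probability $q$. Let $m=|A|$ and let $T$ be the complement of $A$. For each trace of $\cF$ on $(X_i)_{i\in A}$, keep the first rule of $\cF$ with this trace, and call $\cG$ the set of rules kept. By Sauer's lemma, $\log|\cG|\le d\log(2e\nu)$. If $m\notin[qn/2,2qn]$ or $\nu<\nu_0$, the procedure returns the first rule of $\cF$. Sieves of this kind are used in private learning with public data \cite{abm}. Here no data are public, and Lemma \ref{sparse} shows that the dependence on the sieve costs only $O(d)$ nats.

For $f\in\cG$, let $v(f)=(f(X_i))_{i\in A}/(2\sqrt m)$. These vectors have the same norm, and $\|v(f)-v(f')\|^2=\rho_A(f,f')$. Given a criterion $\Phi:\cG\to\mathbb{R}$, we use two kinds of exponential weights.
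\begin{itemize}
\item An {\it ordinary draw} with parameter $\beta$ picks $f\in\cG$ with probability proportional to $\exp(-\beta\Phi(f))$. This rule is the {\it winner} of the draw.
\item A {\it Gaussian draw} with parameters $(\beta,\sigma)$ picks $y\in\mathbb{R}^m$ with density proportional to
$$\exp\Big(\beta\max_{f\in\cG}\big\{\sigma\langle y,v(f)\rangle-\Phi(f)\big\}\Big)$$
with respect to the standard Gaussian measure. Its {\it winner} is the first rule that attains the maximum.
\end{itemize}

Under (MA), ordinary exponential weights aggregate $M$ rules with the residual $(\log M/n)^{\kappa/(2\kappa-1)}$ \cite{lec}. On $\cG$ this loses a logarithm. A Gaussian draw avoids the loss because it counts only the rules that can be told apart at a given resolution. We chain such draws at finer and finer resolutions. Put
$$\eps=\nu^{-\frac{\kappa}{2\kappa-1}},\qquad J=\lceil\log_2\log\nu\rceil,\qquad \beta_j=\frac{2^jd}{\eps},\qquad \sigma_j=\frac{2^j}{\sqrt n}.$$
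Start from $w_0=0$. For $j=1,\ldots,J$, let $y_j$ be a Gaussian draw with parameters $(\beta_j,\sigma_j)$ and criterion $R_T-w_{j-1}$, and set
$$w_j(f)=w_{j-1}(f)+\sigma_j\langle y_j,v(f)\rangle.$$
The classifier $\hat f_n$ is an ordinary draw with parameter $\beta_{J+1}$ and criterion $R_T-w_J$. Related multiscale schemes appear in multilevel entropic regularization \cite{aa} and in iterative localization for private convex optimization \cite{fkt}.

\begin{theorem}[{\bf Margin assumption}]\label{thMA}
Let $\cF$ have VC dimension $d$ and let $n\ge d$. The proper classifier $\hat f_n$ satisfies, for every $\pi\in\cP_\kappa(\cF)$,
$$\CMI_\pi(\hat f_n)\le Cd\qquad\mbox{and}\qquad \E\big[R(\hat f_n)-R(f^*)\big]\le C\Big(\frac dn\Big)^{\frac{\kappa}{2\kappa-1}}.$$
\end{theorem}

By Lemma \ref{dev} below, the expected empirical excess risk of $\hat f_n$ is also $O(\eps)$. Thus, for this classifier, the information bound of \cite{gsz} has the order of the minimax rate.

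\section{Information and Risk under the Bernstein Condition}\label{secBC}

The situation changes on the larger model $\cB_\kappa(\cF)$. Let $\nu\ge3$ and put
$$\bar\eps=\Big(\frac{\log\nu}{\nu}\Big)^{\frac{\kappa}{2\kappa-1}},\qquad \bar r=\bar\eps^{1/\kappa}.$$
Fix a budget $K\in[d,d\log\nu]$ and let $\Lambda=\sqrt{d\log\nu/K}$.

Build the sieve as before. Take four disjoint blocks $T_1,\ldots,T_4$ of size $\lfloor|T|/4\rfloor$ in $T$, and proceed as follows.
\begin{enumerate}
\item Run ERM over $\cF$ on $T_1$, $T_2$ and $T_3$. Let $b$ be the majority vote of the three rules obtained.
\item Label with $b$ the first $k=\lceil d/\bar r\rceil$ points of $(X_i)_{i\in A}$. Apply the one-inclusion rule of Lemma \ref{oig} to these $k$ pairs, and call the result $\bar b$. Let $A'$ be the rest of $A$.
\item Let $\tilde f_n$ be an ordinary draw in $\cG$ with parameter $\beta=d\log\nu/(\Lambda\bar\eps)$ and criterion
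$$f\longmapsto R_{T_4}(f)+\frac{\Lambda\bar\eps}{\bar r}\,\rho_{A'}(f,\bar b).$$
\end{enumerate}
The first two steps locate $f_\cF$ up to the distance $\bar r$ at a cost of $O(d)$ nats. They use the observation of \cite{hw} that the labels of a majority vote have small entropy.

\begin{theorem}[{\bf Upper bound}]\label{thup}
Let $\cF$ have VC dimension $d$, let $n\ge3d$ and let $d\le K\le d\log\nu$. The proper classifier $\tilde f_n$ satisfies, for every $\pi\in\cB_\kappa(\cF)$,
$$\CMI_\pi(\tilde f_n)\le CK\qquad\mbox{and}\qquad \E\,\cE(\tilde f_n)\le C\sqrt{\frac{d\log\nu}{K}}\;\bar\eps.$$
\end{theorem}

This cannot be improved. Let $\cX=\{1,\ldots,d\}\times\mathbb{N}$, and let $\cF_d$ be the class of rules equal to $1$ at exactly one point of each row $\{i\}\times\mathbb{N}$. Its VC dimension is $d$.

\begin{theorem}[{\bf Lower bound}]\label{thlow}
Let $n\ge\nu_0d$ and $K\ge d$. Let $\bar f_n$ be any classifier, proper or not, with $\CMI_\pi(\bar f_n)\le K$ for all $\pi\in\cB_\kappa(\cF_d)$. Then
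$$\sup_{\pi\in\cB_\kappa(\cF_d)}\E\,\cE(\bar f_n)\ge c\,\max\Big(1,\sqrt{\frac{d\log\nu}{K}}\Big)\,\bar\eps.$$
The same holds if only the evaluated CMI is bounded by $K$.
\end{theorem}

The proof uses the fingerprinting argument with a Beta prior of Steinke and Ullman \cite{su}. Fingerprinting was applied to the CMI of convex problems in \cite{adhlr}. Here we truncate the prior and hide one better point in each row, so that (BC) holds.

Together, Theorems \ref{thup} and \ref{thlow} give the following statement.

\begin{corollary}
Let $n\ge\nu_0d$ and $K\ge Cd$. In the worst case over classes of VC dimension $d$, the minimax excess risk on $\cB_\kappa(\cF)$ of classifiers with CMI at most $K$ is of order
$$\max\Big(1,\sqrt{\frac{d\log(n/d)}{K}}\Big)\Big(\frac{d\log(n/d)}{n}\Big)^{\frac{\kappa}{2\kappa-1}}.$$
In particular, CMI of order $d\log(n/d)$ is necessary and sufficient for minimax optimality.
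\end{corollary}

\section{Proofs}\label{proofs}

We start with five lemmas. The first uses the tensorization argument known from hypercontractivity (cf. \cite{ag}).

\begin{lemma}\label{sparse}
Let $q\le e^{-4}$, and let $W$ be a classifier with values in $\cG$. Let $Q$ be a probability on $\cG$ that depends only on $\pi$, $A$ and $(X_i)_{i\in A}$. Then
$$\CMI_\pi(W)\le\frac{8d\log(2e\nu)}{\log(1/q)}+4\,\E\,\KL\big(\mathrm{law}(W|D_n,A)\,\big\|\,Q\big).$$
\end{lemma}

{\bf Proof.} We work conditionally on $Z$. Let $V_i=U_i$ if $i\in A$ and $V_i=*$ otherwise. Put $a=8/\log(1/q)\le4$. We first show that, for every random variable $W'$,
\begin{equation}\label{one}
I(U_i;W')\le a\,I(V_i;W')+4\,I(U_i;W'|V_i).
\end{equation}

Consider the posterior law given $W'$. Let $p_0,p_1$ be the posterior probabilities of $V_i=0$ and $V_i=1$, let $p=p_0+p_1$, and let $z$ be the posterior mean of $2U_i-1$ given $V_i=*$. Denote by $k_U$, $k_V$ and $k_{U|V}$ the divergences from posterior to prior whose expectations are the three informations in (\ref{one}). Bounding $k_U$ by the $\chi^2$ divergence gives
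$$k_U\le\big((1-p)z+p_1-p_0\big)^2\le2(1-p)z^2+2(p_1-p_0)^2.$$
By Pinsker's inequality, $(1-p)z^2\le2k_{U|V}$ and $(p_1-p_0)^2\le2pk_V$. If $p\le\sqrt q$, it follows that $(p_1-p_0)^2\le2k_V/\log(1/q)$. If $p>\sqrt q$, then
$$k_V\ge p\log(p/q)-p\ge\tfrac14\,p\log(1/q),$$
so that $(p_1-p_0)^2\le p\le4k_V/\log(1/q)$. This proves (\ref{one}).

Apply (\ref{one}) to $W_i=(W,U_{<i},V_{<i})$. The pairs $(U_i,V_i)$ are independent. Hence
$$\sum_iI(U_i,V_i;W_i)=I(U,V;W),\quad \sum_iI(U_i;W_i)\ge I(U;W),\quad \sum_iI(V_i;W_i)\ge I(V;W).$$
Summing (\ref{one}) over $i$ therefore gives
$$I(U;W)\le4I(U,V;W)-(4-a)I(V;W)=a\,I(V;W)+4\,I(U;W|V).$$
The rule $W$ is the first one of $\cF$ with its trace on the $2n$ points of $Z$. So it takes at most $(2e\nu)^d$ values, which bounds $I(V;W)$. Finally, $Q$ is a function of $(V,Z)$, so $I(U;W|V)$ is at most the expected divergence from $Q$. \qed

\begin{lemma}\label{dev}
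Let $P_N$ be the empirical measure of $N$ independent observations from $P=\pi$. Let $u:\cX\to\{-1,0,1\}$ be built from these observations and from variables independent of them. Let $I$ bound the evaluated CMI of $u$, and put $a=\E Pu^2$ and $a'=\E P_Nu^2$. Then, for every bounded function $\psi(x,y)$,
$$|\E(P_N-P)(\psi u)|\le2\|\psi\|_\infty\sqrt{\frac{I(a+a')}{N}},\qquad a+a'\le3\min(a,a')+\frac{5I}{N}.$$
If $u$ ranges over a family with at most $M$ traces on any $2N$ points, one can take $I=\log M$. In that case, for every standard Gaussian vector $g$ independent of the observations, on which $u$ may depend,
$$\Big|\E\sum_ig_iu(X_i)\Big|\le\sqrt{2Na'\log M}.$$
\end{lemma}

{\bf Proof.} Let $\xi$ have independent Rademacher or standard Gaussian coordinates, and let $w$ be any random vector. The Donsker--Varadhan inequality gives, for all real $\lambda$,
$$\lambda\E\langle\xi,w\rangle\le I(\xi;w)+\lambda^2\E\|w\|^2/2.$$
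For the last claim, use this conditionally on the observations with $\xi=g$, take expectations and optimize $\lambda$. For the first claim, do the same conditionally on the supersample, with $\xi_i=1-2U_i$ and $w_i=(\psi u)(Z_{i,0})-(\psi u)(Z_{i,1})$. Here
$$\E\langle\xi,w\rangle=N\E(P_N-P)(\psi u),\qquad \E\|w\|^2\le2\|\psi\|_\infty^2N(a+a').$$
Applied to $u^2$ and $\psi=1$, the first claim gives
$$|a-a'|\le2\sqrt{I(a+a')/N}\le(a+a')/3+3I/N.$$
This implies the second claim. \qed

\smallskip
We mostly apply the lemma to $u=(f-f')/2$. Then $Pu^2=\rho(f,f')$, and on a block $T$ we have
$$(P_N-P)(Yu)=(R-R_T)(f)-(R-R_T)(f').$$
For random $f,f'\in\cF$ we may take $I\lesssim d\log\nu$. In particular,
\begin{equation}\label{metric}
\E\rho(f,f')\le2\,\E\rho_A(f,f')+Cd\log\nu/m.
\end{equation}

The next lemma is the only place where (MA) is needed rather than (BC). As in \cite{hwx}, it splits $\cX$ according to the size of $|2\eta-1|$.

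\begin{lemma}\label{chain}
Let $\pi\in\cP_\kappa(\cF)$, $\nu\ge3$ and $N\le n$. In the setting of Lemma \ref{dev}, let $f,f'$ be random rules of $\cF$ with $\E\cE(f),\E\cE(f')\le t^\kappa\le1$, and let $u=(f-f')/2$. If $d\log^4\nu/N\le s\le1$, then
$$\frac1{\sqrt N}\Big|\E\sum_ig_iu(X_i)\Big|+\sqrt N\,\big|\E(P_N-P)(Yu)\big|\lesssim\sqrt{d\,\big(s+\E\rho(f,f')\big)\log(2+t/s)}.$$
\end{lemma}

{\bf Proof.} For $z>0$, let $\Omega_z=\{|2\eta-1|\le t^\kappa/z\}$. Applying (MA) to the rule that differs from $f^*$ exactly on $\Omega_z$ gives
$$P(\Omega_z)/z\le(c_0t/z)^{\kappa/(\kappa-1)}.$$
By Haussler's theorem \cite{h}, for every probability measure and every $\delta\le1$, the class $\cF$ has a $\delta$-net of size at most $(C/\delta)^d$ for the disagreement distance. Apply this to $P(\cdot|\Omega_z)$. We get a subset of $\cF$, with logarithmic size $\lesssim d\log(2+t/z)$, that approximates each rule on $\Omega_z$ up to $P$-measure $z$.

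Let $f_z$ be equal to the approximation of $f$ on $\Omega_z$, and to $f^*$ elsewhere. Since $\cE(f)=\E[|2\eta(X)-1|1_{f(X)\ne f^*(X)}]$, we have $\E\rho(f,f_z)\le2z$. Define $f'_z$ in the same way.

Let $z_k=4^{-k}s$, and stop at the first index $k_0$ with $z_{k_0}\le d\log\nu/N$. Then $k_0\lesssim\log\nu$. Write $f-f'$ as the sum of $f_s-f'_s$, of the successive links $f_{z_{k+1}}-f_{z_k}$, of $f-f_{z_{k_0}}$, and of the opposites of the corresponding terms for $f'$. By Lemma \ref{dev}, a term with parameters $(a,M)$ contributes $\lesssim\sqrt{a\log M}+\log M/\sqrt N$. With $\ell=\log(2+t/s)$, the parameters are as follows.
\begin{itemize}
\item The first term has $a\le\E\rho(f,f')+4s$ and $\log M\lesssim d\ell$.
\item The $k$-th link has $a\lesssim4^{-k}s$ and $\log M\lesssim d(\ell+k)$.
\item The last term has $a\lesssim d\log\nu/N$.
\end{itemize}
Every term also has $\log M\lesssim d\log\nu$. The total is therefore
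$$\lesssim\sqrt{d(s+\E\rho(f,f'))\ell}+d\log^2\nu/\sqrt N,$$
and the last summand is at most $\sqrt{ds}$. \qed

\smallskip
Part (i) of the next lemma is the usual inequality for exponential weights (cf. \cite{lec}, Proposition 1). Part (ii) is a coupling form of Vitale's inequality for the Wills functional \cite{v}.

\begin{lemma}\label{draw}
Let $h$ be the winner of a draw with criterion $\Phi$, and fix $f\in\cG$.

\noindent(i) For an ordinary draw, $\E\Phi(h)\le\Phi(f)+\log|\cG|/\beta$.

\noindent(ii) A Gaussian draw can be written $y=\beta\sigma v(h)+g+e$, where $g$ is standard Gaussian and
$$\E\Phi(h)-\Phi(f)+\frac{\E\|e\|^2}{2\beta}\le\sigma\,\E\langle g,v(h)-v(f)\rangle.$$

\noindent(iii) Let $\mu,\mu'$ be the laws of two draws of the same kind and with the same parameters, with criteria $\Phi,\Phi'$ and winners $h,h'$. Then
$$\KL(\mu\|\mu')\le\beta\,\E\big[(\Phi'-\Phi)(h)-(\Phi'-\Phi)(h')\big].$$
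\end{lemma}

{\bf Proof.} (i) The winner has entropy at most $\log|\cG|$. This entropy equals $\beta\E\Phi(h)+\log\sum_{f'} e^{-\beta\Phi(f')}$, which is at least $\beta\E\Phi(h)-\beta\Phi(f)$.

(ii) Let $\mu$ be the law of $y$, let $\gamma$ be the standard Gaussian measure, and put $\zeta=\beta\sigma v(h)$. The norm of $\zeta$ is constant. Keeping only $f$ in the maximum shows that the normalizing constant of $\mu$ is at least $\exp(\|\zeta\|^2/2-\beta\Phi(f))$. Talagrand's transport inequality \cite{t} gives a standard Gaussian $g$, coupled with $y$, such that
$$\tfrac12\E\|y-g\|^2\le\KL(\mu\|\gamma)\le\E\big[\langle y,\zeta\rangle-\beta\Phi(h)\big]+\beta\Phi(f)-\tfrac12\|\zeta\|^2.$$
The coupling built in \cite{t} is explicit and depends measurably on $\Phi$. Complete the square with $e=y-g-\zeta$, use $\E\langle g,v(f)\rangle=0$, and divide by $\beta$.

(iii) We have $\KL(\mu\|\mu')\le\KL(\mu\|\mu')+\KL(\mu'\|\mu)=\int\log(d\mu/d\mu')\,d(\mu-\mu')$. For ordinary draws the logarithm is $\beta(\Phi'-\Phi)$ up to a constant. For Gaussian draws it is, up to a constant, $\beta$ times the difference of the two maxima. This difference is at most $\Phi'-\Phi$ at the winner for $\Phi$, and at least $\Phi'-\Phi$ at the winner for $\Phi'$. \qed

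\smallskip
Bounds of the following type are known (cf. \cite{long,hlz}). We include a short proof.

\begin{lemma}\label{oig}
There is a rule with the following property. For any prediction rule $b$ and $k$ independent copies $X_i$ of $X$, it maps $(X_i,b(X_i))_{i\le k}$ to a prediction rule $\bar b$ such that
$$\E\rho(\bar b,b)\lesssim\inf_{f\in\cF}\rho(f,b)+d/k.$$
\end{lemma}

{\bf Proof.} Given $k+1$ points, let $D(z)$ be the Hamming distance from $z\in\{-1,1\}^{k+1}$ to the traces of $\cF$. Let $\mathcal V_j=\{D\le2^jd\}$ for $j\ge0$. If $\mathcal V_j$ shatters $V\ge2^jd$ coordinates, then $2^V\le(eV/(2^jd))^{2^{j+1}d}$. So its VC dimension is $\lesssim2^jd$.

By \cite{hlw}, the edges of the cube inside a set of VC dimension $V$ can be oriented with all out-degrees at most $V$. Orient each edge of the cube according to the first $\mathcal V_j$ that contains it. The edges at $z$ lie in $\mathcal V_j$ as soon as $2^jd\ge D(z)+1$. Hence $z$ has out-degree $\lesssim D(z)+d$.

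To predict at $x$, list $X_1,\ldots,X_k,x$ in a uniformly random order. The $k$ known labels determine an edge, and we read the label of $x$ at its head. By exchangeability, the probability of error is
$$\lesssim\frac{\E D+d}{k+1}\le\inf_{f\in\cF}\rho(f,b)+\frac dk.$$
Let $\bar b(x)$ be the majority prediction over all orders. This at most doubles the error. \qed

\smallskip
In the next two proofs we take $\nu\ge\nu_0$ with $\nu_0$ large, since the claims are trivial for bounded $\nu$. The event $m\notin[qn/2,2qn]$ has probability at most $2e^{-qn/8}\lesssim\eps$, and it contributes nothing to the divergence in Lemma \ref{sparse}. We therefore condition on a set $A$ outside this event. Then $|T|\ge n/2\ge m$. Since $\eps=\nu^{\alpha-1}$,
\begin{equation}\label{floor}
\delta:=d\log^4\nu/m\le16^{-J}\eps.
\end{equation}
The first term in Lemma \ref{sparse} is $\lesssim d$, because $\log(1/q)=(\alpha/2)\log\nu$. Finally, let $f^\circ\in\cG$ have the same trace on $A$ as $f_\cF$; on $\cP_\kappa(\cF)$ we take $f_\cF=f^*$. By (\ref{metric}),
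\begin{equation}\label{sieve}
\E\cE(f^\circ)\le\E\rho(f^\circ,f_\cF)\lesssim\delta.
\end{equation}

{\bf Proof of Theorem \ref{thMA}.} Put $r=\eps^{1/\kappa}$, $\eps_j=2^{-j}\eps$ and $s_j=16^{-j}r$. Since $\eps^2=r/\nu$, we have
\begin{equation}\label{param}
\beta_j=d/\eps_j,\qquad\sigma_j\sqrt{ds_j}=\eps_j,\qquad\beta_j\sigma_j^2=\eps_j/s_j.
\end{equation}
By (\ref{floor}), $s_j\ge\delta$ for $j\le J$. So Lemma \ref{chain} applies at these scales, both on $A$ and on $T$.

For $0\le j\le J$, let $f_j$ minimize $R-w_j$ over $\cG$, and put
$$G_j(f)=(R-w_j)(f)-(R-w_j)(f_j)\ge0.$$
For $1\le j\le J+1$, let $h_j$ be the winner of the $j$-th draw, so that $h_{J+1}=\hat f_n$. Let $h'_j$ be the winner of an {\it ideal} $j$-th draw. It is made after the same $y_1,\ldots,y_{j-1}$, with fresh randomness and with $R$ in place of $R_T$. We decompose each Gaussian draw by Lemma \ref{draw}(ii), conditionally on the sample and on the earlier draws. Its Gaussian part is then independent of the sample.

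We use the following quantities.
\begin{itemize}
\item $t^\kappa$ is the maximum of $\eps$ and of the expected excess risks of all the rules $f_j,h_j,h'_j$. We put $\tau=t/r\ge1$ and $\ell_j=\log(2+t/s_j)$.
\item $\eps_jx_j$ is the larger value of $\E G_{j-1}(h)+\E\|e\|^2/\beta_j$ for the two $j$-th draws. Here $h$ is the winner, and $e=0$ when $j=J+1$.
\item $D_j$ is the larger of $\E\rho(h_j,f_{j-1})$ and $\E\rho(h'_j,f_{j-1})$.
\end{itemize}
All of them are finite.

{\it Step 1: one draw.} Let $j\le J$. Lemma \ref{draw}(ii) with $f=f_{j-1}$ gives
\begin{align*}
\E G_{j-1}(h_j)+\frac{\E\|e_j\|^2}{2\beta_j}\le{}&\sigma_j\E\langle g_j,v(h_j)-v(f_{j-1})\rangle\\
&+\E\big[(R-R_T)(h_j)-(R-R_T)(f_{j-1})\big].
\end{align*}
The same holds for the ideal draw, without the last term. For $j=J+1$, Lemma \ref{draw}(i) replaces the Gaussian term by $\log|\cG|/\beta_{J+1}\lesssim2^J\eps_{J+1}$.

By (MA) and Jensen's inequality, $D_1\le2c_0t$. Apply Lemma \ref{chain} with $s=t$ if $j=1$, and with $s=s_{j-1}$ otherwise. Using (\ref{param}) and $\sigma_j\ge n^{-1/2}$, we obtain
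\begin{equation}\label{slack}
x_1\lesssim\sqrt\tau,\qquad x_{j+1}\lesssim\sqrt{(1+D_{j+1}/s_j)\,\ell_j}+2^J1_{\{j=J\}}\quad(1\le j\le J).
\end{equation}

{\it Step 2: each draw localizes the next ones.} Let $1\le j\le J$, and let $f$ be any of the rules $f_i,h_i,h'_i$. Comparing $f$ with $h_j$,
$$G_j(f)\ge G_{j-1}(f)-G_{j-1}(h_j)+\sigma_j\langle y_j,v(h_j)-v(f)\rangle.$$
Insert $y_j=\beta_j\sigma_jv(h_j)+g_j+e_j$ and put $z=\E\rho(f,h_j)/s_j$. The three parts of the scalar product are handled as follows.
\begin{itemize}
\item The first equals $\beta_j\sigma_j^2\rho_A(f,h_j)/2$, because the vectors $v$ have equal norms.
\item The second has expectation at least $-C\eps_j\sqrt{(1+z)\ell_j}$, by Lemma \ref{chain} and (\ref{param}).
\item The third is at least $-\|e_j\|^2/\beta_j-\beta_j\sigma_j^2\rho_A(f,h_j)/4$.
\end{itemize}
By (\ref{metric}) and (\ref{param}), $\beta_j\sigma_j^2\E\rho_A(f,h_j)/4\ge\eps_j(z/8-C)$. Absorbing the square root, we get
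\begin{equation}\label{growth}
\E G_{j-1}(f)+\frac{\eps_j}{16s_j}\,\E\rho(f,h_j)\le\E G_j(f)+\eps_j(x_j+C\ell_j).
\end{equation}

{\it Step 3: the risk.} Apply (\ref{growth}) to $f_j$, $h_{j+1}$ and $h'_{j+1}$. The triangle inequality gives
\begin{equation}\label{dist}
D_{j+1}/s_j\lesssim x_j+x_{j+1}+\ell_j.
\end{equation}
With (\ref{slack}), this yields
$$x_{j+1}\le\tfrac13(x_j+x_{j+1})+C\big(\ell_j+2^J1_{\{j=J\}}\big).$$
Hence $x_{j+1}\le x_j/2+C(\ell_j+2^J1_{\{j=J\}})$. Since $\ell_j\lesssim j\sqrt\tau$ for $j\ge1$, we obtain
$$x_j\lesssim j\sqrt\tau\quad(j\le J),\qquad x_{J+1}\lesssim2^J\sqrt\tau.$$

Thus each of the rules $f_j,h_{j+1},h'_{j+1}$ satisfies $\E G_j(f)\lesssim\eps\sqrt\tau$. Iterating (\ref{growth}) from level $j$ down to level $1$ gives
$$\E G_0(f)\lesssim\eps\sqrt\tau\Big(1+\sum_{i\ge1}i2^{-i}\Big)\lesssim\eps\sqrt\tau.$$
Moreover $\cE(f)\le G_0(f)+\cE(f^\circ)$. With (\ref{sieve}), we conclude that $\tau^\kappa\eps=t^\kappa\lesssim\eps\sqrt\tau$. So $\tau\lesssim1$, and $\E\cE(\hat f_n)\lesssim\eps$.

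{\it Step 4: the information.} Let $Q$ be the law of the output when $R$ replaces $R_T$ in all the draws. It depends only on $\pi$, $A$ and $(X_i)_{i\in A}$. By data processing, the chain rule and Lemma \ref{draw}(iii), the expected divergence in Lemma \ref{sparse} is at most
$$\sum_{j=1}^{J+1}\beta_j\,\E\big[(R-R_T)(h_j)-(R-R_T)(h'_j)\big].$$
We have $\E\rho(h_j,h'_j)\le2D_j$ and $\beta_j\sqrt{ds_{j-1}/n}=4d\,2^{-j}$. By Lemma \ref{chain}, the sum is therefore
$$\lesssim d\sum_{j=1}^{J+1}2^{-j}\sqrt{(1+D_j/s_{j-1})\,\ell_{j-1}}.$$
Since $\tau\lesssim1$, we have $\ell_{j-1}\lesssim j$ and $D_1\lesssim s_0$. By (\ref{dist}), $D_j\lesssim js_{j-1}$ for $j\le J$, and $D_{J+1}\lesssim2^Js_J$. The sum is thus $\lesssim d$, and Lemma \ref{sparse} completes the proof. \qed

\smallskip
{\bf Proof of Theorem \ref{thup}.} Note that $\bar\eps^2=\bar r\log\nu/\nu$ and $\delta\le\bar\eps\le\bar r$. Also, $k\le m/2$ for large $\nu$.

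{\it The center.} Let $h$ be one of the three empirical minimizers. Lemma \ref{dev} gives
$$\E\cE(h)\lesssim\sqrt{\E\rho(h,f_\cF)\log\nu/\nu}+\log\nu/\nu.$$
Together with (BC) and Jensen's inequality, this implies $\E\rho(h,f_\cF)\lesssim\bar r$. The same bound follows for $b$. It then follows for $\bar b$, by Lemma \ref{oig} applied conditionally on $b$:
\begin{equation}\label{center}
\E\rho(\bar b,f_\cF)\lesssim\bar r.
\end{equation}

Let $p(x)=\mathbb{P}(h(x)\ne f_\cF(x))$. The three minimizers are i.i.d., so $b(x)\ne f_\cF(x)$ has probability at most $3p(x)^2$. An event of probability $z$ has binary entropy at most $2\sqrt z$. Hence the vector $B$ of the $k$ labels satisfies
\begin{equation}\label{entropy}
H\big(B\,|\,(X_i)_{i\in A}\big)\lesssim k\,\E p(X)\lesssim k\bar r\lesssim d.
\end{equation}

{\it The risk.} The rule $f^\circ$ is independent of the block $T_4$, and it agrees with $f_\cF$ on $A'$. The rule $\bar b$ is independent of the points of $A'$. Compare $\tilde f_n$ with $f^\circ$ by Lemma \ref{draw}(i), and use (\ref{sieve}) and (\ref{center}). We obtain
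\begin{align*}
\E\cE(\tilde f_n)+\frac{\Lambda\bar\eps}{\bar r}\,\E\rho_{A'}(\tilde f_n,f_\cF)&\le C\Lambda\bar\eps+\Xi,\\
\Xi&:=\E\big[(R-R_{T_4})(\tilde f_n)-(R-R_{T_4})(f_\cF)\big].
\end{align*}
Put $z=\E\rho(\tilde f_n,f_\cF)/\bar r$. Lemma \ref{dev} gives $\Xi\lesssim\bar\eps(1+\sqrt z)$, and (\ref{metric}) on $A'$ gives $\E\rho_{A'}(\tilde f_n,f_\cF)\ge\bar r(z/2-C)$. Since $\Lambda\ge1$, it follows that $z\lesssim1$ and $\E\cE(\tilde f_n)\lesssim\Lambda\bar\eps$.

{\it The information.} Let $I$ be the expected divergence between the last draw and its ideal version, in which $R$ replaces $R_{T_4}$. The ideal draw is independent of the block $T_4$. This has two consequences. First, Lemma \ref{draw}(iii) gives $I\le\beta\Xi$. Second, $I$ bounds the mutual information between $\tilde f_n$ and that block, hence also the CMI of $\tilde f_n$ with respect to it. Lemma \ref{dev}, now used with this value of $I$, yields
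$$I\lesssim\beta\big(\sqrt{I\bar r/n}+I/n\big).$$
As $\beta/n\le\bar\eps/\bar r$ is small for large $\nu$, we get
$$I\lesssim\beta^2\bar r/n=d\log\nu/\Lambda^2=K.$$

Define $Q$ by drawing $B$ from its conditional law given $(X_i)_{i\in A}$, computing $\bar b$, and making the ideal draw. By the chain rule and (\ref{entropy}), the expected divergence in Lemma \ref{sparse} is at most $Cd+I\lesssim K$. \qed

\smallskip
{\bf Proof of Theorem \ref{thlow}.} For an integer $L\ge3$, put
$$\Delta=2c_0^{-\kappa}(2/L)^{\kappa-1}.$$
We take the smallest $L$ such that
\begin{equation}\label{L}
\nu\Delta^2/L\le(\log L)/200.
\end{equation}
Then $L^{2\kappa-1}\log L\asymp\nu$, so that $\log L\asymp\log\nu$ and $\Delta/L\asymp\bar\eps$. Taking $\nu_0$ large makes $L$ as large as needed below.

Let $X$ be uniform on $\{1,\ldots,d\}\times\{1,\ldots,L\}$, and write $\mu(x)=\E[Y|X=x]$. Up to an additive constant,
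$$R(f)=-\frac1{dL}\sum_x\mu(x)1_{\{f(x)=1\}}.$$

Let $\Theta\ge0$. In each row $i$, choose one {\it planted} point $(i,J_i)$ with $\mu=\Theta+\Delta$. Suppose that $\mu\le\Theta$ at all the other points, which we call {\it ordinary}. Then (BC) holds for the rule $f_\cF$ that marks the planted points. Indeed, if $f\in\cF_d$ differs from $f_\cF$ in $k$ rows, then $\rho(f,f_\cF)\le2k/(dL)\le2/L$, and
$$\cE(f)\ge\frac{k\Delta}{dL}\ge\frac\Delta2\,\rho(f,f_\cF)\ge\big(\rho(f,f_\cF)/c_0\big)^\kappa.$$

{\it Two priors.} We draw the $J_i$ independently and uniformly in $\{1,\ldots,L\}$. For the ordinary points we use two priors.

\noindent(a) $\Theta=0$, and $\mu=-\Delta$ at every ordinary point.

\noindent(b) $\Theta=\Lambda\Delta$, where $1\le\Lambda\le\log L$ is chosen later. The ordinary values are i.i.d. on $(-1,\Theta]$, with density $w$ proportional to $\varphi(\mu)/(1-\mu^2)$, where
$$\varphi(\mu)=(1+\mu)^{\lambda(1-\Theta)/2}(1-\mu)^{\lambda(1+\Theta)/2},\qquad\lambda\Theta^2=(\log L)/200.$$

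For large $L$ we have $\Theta+\Delta\le1/8$, and in case (b) also $\lambda\Theta^2\ge1$. Note that
\begin{equation}\label{score}
\varphi'(\mu)/\varphi(\mu)=-\lambda(\mu+\Theta)/(1-\mu^2).
\end{equation}
So $\varphi$ is maximal at $-\Theta$, and $\varphi\ge\varphi(-\Theta)e^{-3\lambda\Theta^2}$ on $[0,\Theta]$. By (\ref{score}), the integral of $\varphi/(1-\mu^2)$ over $(-1,-2\Theta]$ is at most $\varphi(-\Theta)/(\lambda\Theta)\le\Theta\varphi(-\Theta)$. Its integral over $[-2\Theta,\Theta]$ is at most $4\Theta\varphi(-\Theta)$. Therefore
\begin{equation}\label{mass}
\int_{\Theta-\Delta}^{\Theta}w\ge\frac{e^{-3\lambda\Theta^2}}{5\Lambda}.
\end{equation}

Expectations now include the prior. Let $dp$ and $dF$ be the expected numbers of planted and of ordinary points that $\bar f_n$ labels $1$. Let $d\Gamma$ be the expected sum of $\mu$ over these ordinary points. Then
\begin{equation}\label{excess}
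L\,\E\cE(\bar f_n)=(\Theta+\Delta)(1-p)-\Gamma.
\end{equation}

{\it The planted points are hard to find.} Compare the law of $D_n$ given $J_i$ with the law in which row $i$ has only ordinary points. The two laws differ only through the labels observed at one point, and the mean number of these labels is $\nu/L$. Two $\pm1$ variables whose means lie in $[-1/8,1/8]$ and differ by at most $2\Delta$ have divergence at most $5\Delta^2$. So in case (a), $I(J_i;D_n)\le5\nu\Delta^2/L$.

In case (b), bound the mixture at an ordinary point from below by its part on $[\Theta-\Delta,\Theta]$. Convexity of the divergence and (\ref{mass}) give
$$I(J_i;D_n)\le\log(5\Lambda)+3\lambda\Theta^2+5\nu\Delta^2/L.$$
By (\ref{L}), in both cases $I(J_i;D_n)\le(\log L)/16$ for large $L$.

Let $n_i$ be the number of points among the first $L$ of row $i$ that are labelled $1$. The Donsker--Varadhan inequality gives
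$$\frac{\log L}{2}\,\mathbb{P}\big(\bar f_n(i,J_i)=1\big)\le I(J_i;D_n)+\log\Big(1+\frac{\E n_i}{\sqrt L}\Big).$$
Averaging over the rows, where $\E n_i$ has average at most $1+F$, we obtain
\begin{equation}\label{fano}
p\le\frac14+\frac F{\sqrt L}.
\end{equation}
In case (a), $\Gamma=-\Delta F$. Then (\ref{excess}) and (\ref{fano}) give
\begin{equation}\label{plain}
\E\cE(\bar f_n)\ge\frac{3\Delta}{4L},
\end{equation}
whatever the information of $\bar f_n$.

{\it Good ordinary points reveal the sample.} Consider case (b), and suppose that $\E\cE(\bar f_n)\le\Theta/(4L)$. By (\ref{excess}) and (\ref{fano}), $\Gamma\ge\Theta(1/2-F/\sqrt L)$. Hence
\begin{equation}\label{gain}
\Gamma+\Theta F\ge\Theta(1+F)/2.
\end{equation}

Fix the planted points, the design $(X_i)_{i\le n}$, and the values of $\mu$ away from one ordinary point $x$. Let $\chi(\mu)$ be the probability that $\bar f_n(x)=1$ when $\mu(x)=\mu$. This is a polynomial in $\mu$. Differentiating the likelihood gives
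$$(1-\mu^2)\chi'(\mu)=\E\Big[1_{\{\bar f_n(x)=1\}}\sum_{i:X_i=x}(Y_i-\mu)\,\Big|\,\mu(x)=\mu\Big].$$
Integrate against $w$ by parts. The boundary term vanishes at $-1$ and is nonnegative at $\Theta$. So (\ref{score}) gives
$$\int(1-\mu^2)\chi'\,w\ge\lambda\int(\mu+\Theta)\chi\,w.$$
Let $u$ be the indicator of the ordinary points labelled $1$. Summing over $x$ and using (\ref{gain}),
$$S:=\E\sum_{i\le n}u(X_i)\big(Y_i-\mu(X_i)\big)\ge\lambda d(\Gamma+\Theta F)\ge\frac{\lambda d\Theta(1+F)}2.$$

On the other hand, given $\mu$, the law $\pi$ belongs to $\cB_\kappa(\cF_d)$. So the evaluated CMI of $u$ is at most $K$. Apply Lemma \ref{dev} with $\psi(x,y)=y-\mu(x)$, for which $P(\psi u)=0$, and average over $\mu$ by Jensen's inequality. Since $\E Pu^2=F/L$, we get
$$S\le4\sqrt{K(3nF/L+5K)}\le7\sqrt{KnF/L}+9K.$$

Comparing the two bounds on $S$ leaves two possibilities. Either $K\ge\lambda d\Theta/36$, or $F>0$ and
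$$7\sqrt{KnF/L}\ge\lambda d\Theta(1+F)/4\ge\lambda d\Theta\sqrt F/2.$$
In the second case, (\ref{L}) gives
$$K\ge\frac{d\,(\lambda\Theta^2)^2}{196\,\Lambda^2\,\nu\Delta^2/L}\ge\frac{d\,\lambda\Theta^2}{196\,\Lambda^2}.$$
In both cases,
\begin{equation}\label{final}
K\ge\frac{d\log L}{4\cdot10^4\,\Lambda^2}.
\end{equation}

Now choose $\Lambda=\sqrt{d\log L/(10^5K)}$, which is at most $\log L$ because $K\ge d$. If $\Lambda\ge1$, then (\ref{final}) is false, so $\E\cE(\bar f_n)>\Lambda\Delta/(4L)$ under prior (b). If $\Lambda<1$, we use (\ref{plain}). In either case, some law of $\cB_\kappa(\cF_d)$ gives an expected excess risk of at least $\max(1,\Lambda)\Delta/(4L)$. Since $\Delta/L\asymp\bar\eps$ and $\log L\asymp\log\nu$, the theorem follows. \qed

\begin{thebibliography}{99}
\bibitem{ag} R. Ahlswede and P. G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. {\it Ann. Probab.} 4, 1976.
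\bibitem{abm} N. Alon, R. Bassily and S. Moran. Limits of private learning with access to public data. {\it NeurIPS}, 2019.
\bibitem{aa} A. Asadi and E. Abbe. Chaining meets chain rule: multilevel entropic regularization and training of neural networks. {\it J. Mach. Learn. Res.} 21, 2020.
\bibitem{adhlr} I. Attias, G. K. Dziugaite, M. Haghifam, R. Livni and D. M. Roy. Information complexity of stochastic convex optimization: applications to generalization and memorization. arXiv:2402.09327, 2024.
\bibitem{bm} P. Bartlett and S. Mendelson. Empirical minimization. {\it Probab. Theory Related Fields} 135, 2006.
\bibitem{fkt} V. Feldman, T. Koren and K. Talwar. Private stochastic convex optimization: optimal rates in linear time. {\it STOC}, 2020.
\bibitem{gsz} P. Gr\"unwald, T. Steinke and L. Zakynthinou. PAC-Bayes, MAC-Bayes and conditional mutual information: fast rate bounds that handle general VC classes. {\it COLT}, 2021.
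\bibitem{hdmr} M. Haghifam, G. K. Dziugaite, S. Moran and D. M. Roy. Towards a unified information-theoretic framework for generalization. {\it NeurIPS}, 2021.
\bibitem{hlz} S. Hanneke, K. G. Larsen and N. Zhivotovskiy. Revisiting agnostic PAC learning. {\it FOCS}, 2024.
\bibitem{hwx} S. Hanneke, H. Wang and M. Xu. Optimal learning under Tsybakov noise. arXiv:2608.08416, 2026.
\bibitem{hw} S. Hanneke and J. Wang. The optimal information complexity of VC learning. arXiv:2610.10600, 2026.
\bibitem{h} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. {\it J. Combin. Theory Ser. A} 69, 1995.
\bibitem{hlw} D. Haussler, N. Littlestone and M. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. {\it Inform. and Comput.} 115, 1994.
\bibitem{lec} G. Lecu\'e. Optimal oracle inequality for aggregation of classifiers under low noise condition. {\it COLT}, 2006.
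\bibitem{long} P. Long. The complexity of learning according to two models of a drifting environment. {\it Machine Learning} 37, 1999.
\bibitem{mn} P. Massart and \'E. N\'ed\'elec. Risk bounds for statistical learning. {\it Ann. Statist.} 34, 2006.
\bibitem{su} T. Steinke and J. Ullman. Tight lower bounds for differentially private selection. {\it FOCS}, 2017.
\bibitem{sz} T. Steinke and L. Zakynthinou. Reasoning about generalization via conditional mutual information. {\it COLT}, 2020.
\bibitem{szopen} T. Steinke and L. Zakynthinou. Open problem: information complexity of VC learning. {\it COLT}, 2020.
\bibitem{t} M. Talagrand. Transportation cost for Gaussian and other product measures. {\it Geom. Funct. Anal.} 6, 1996.
\bibitem{tsy} A. B. Tsybakov. Optimal aggregation of classifiers in statistical learning. {\it Ann. Statist.} 32, 2004.
\bibitem{v} R. Vitale. The Wills functional and Gaussian processes. {\it Ann. Probab.} 24, 1996.
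\end{thebibliography}

\end{document}
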